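# A short proof that large $n$-optimal sets do not exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byszewski, Frączyk and Szumowicz proved that the ring of integers of an imaginary quadratic field has no $n$-optimal subset for large $n$. We give a short proof with no symmetrization and no case distinction. Large optimal sets would produce cosine sums with bounded frequencies that almost vanish at $\sqrt1,\sqrt2,\sqrt3,\dots$, which contradicts the remainder formula for polynomial interpolation. A separate section extends the argument to every number field other than $\mathbb Q$. This reproves a theorem of Frączyk and Szumowicz without linear forms in logarithms or potential theory.

## 1. Introduction

Let $K$ be a number field with ring of integers $\mathcal O$. A set $S\subset\mathcal O$ is **$n$-optimal** if $|S|=n+1$ and every $f\in K[X]$ of degree at most $n$ with $f(S)\subset\mathcal O$ satisfies $f(\mathcal O)\subset\mathcal O$. This property is preserved by translations and by multiplication by units. In $\mathbb Z$, the set $\{0,\dots,n\}$ is $n$-optimal.

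The main theorem of [BFS], Theorem 1.2 there, is the following.

**Theorem A.** *If $K$ is imaginary quadratic, then for all sufficiently large $n$ there is no $n$-optimal subset of $\mathcal O$.*

### Previous proofs

Wood [W] showed that these rings have no simultaneous $\mathfrak p$-ordering. Volkov and Petrov [VP] proved Theorem A for $\mathbb Z[i]$. They establish a discrete rearrangement inequality, use it to symmetrize ("collapse") the set, enclose the result in a square, and count points.

The proof in [BFS] extends this method. It uses the equality case of the rearrangement inequality to show that an optimal set is already collapsed. It then treats rectangles and hexagons separately, according to the discriminant, with two subcases for hexagons.

The strongest known result is due to Frączyk and Szumowicz [FS].

**Theorem B.** *The same conclusion holds for every number field $K\ne\mathbb Q$.*

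Their proof uses the Baker–Wüstholz theorem, a Tauberian theorem, symmetrization of measures, regularity of energy minimizers, and lattice point discrepancy. The survey [S] describes these proofs, and I know of no others.

### What is new

The theorems are known; the proofs are new. The earlier proofs need information about the shape of an optimal set. Ours needs only that its diameter is $O(\sqrt n)$, **with any constant**. This follows from a packing bound and the triangle inequality.

Section 2 is the complete proof of Theorem A. Its only non-elementary input is the following fact, which [VP] and [BFS] also use.

> **(P)** If $K$ is quadratic, one can choose rational primes $p=p(x)$, inert in $K$, with $p/x\to1$ as $x\to\infty$.

This follows from the prime number theorem for arithmetic progressions, applied to a residue class on which the quadratic character of $K$ equals $-1$.

Section 3 proves Theorem B. It is not needed for Theorem A.

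### Borrowed ideas

Lemma 1 is known [VP, BFS], and we include a proof. Inert primes near $\sqrt{n/k}$ are used in [VP] for $k=1,2$; we use all $k$. The plan of confining and then rescaling the set appears in [FS]. The principle that a bounded set cannot have too many Fourier zeros is familiar from work on the Steinhaus lattice problem [B, Ko].

## 2. Proof of Theorem A

Throughout, $S$ is $n$-optimal and $N=n+1\ge2$. For $T=\{t_0,\dots,t_n\}$, put $V(T)=\prod_{i<j}(t_j-t_i)$, which is defined up to sign. Call $T$ **balanced** modulo an ideal if the numbers of its points in any two residue classes differ by at most $1$.

**Lemma 1.** *In any number field:*

*(a) $V(S)$ divides $V(T)$ for every $N$-element set $T\subset\mathcal O$;*

*(b) $S$ is balanced modulo every power $\mathfrak p^j$ of a nonzero prime ideal.*

*Proof.* (a) The Lagrange polynomials $\ell_s(X)=\prod_{t\in S\setminus\{s\}}\frac{X-t}{s-t}$ take only the values $0$ and $1$ on $S$, so they map $\mathcal O$ into $\mathcal O$. We have $t^j=\sum_{s\in S}\ell_s(t)s^j$ for $t\in T$ and $0\le j\le n$. Taking determinants gives $V(T)=\pm\det(\ell_s(t))\,V(S)$.

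(b) Let $P_j(T)$ be the number of unordered pairs in $T$ that are congruent modulo $\mathfrak p^j$. Then $v_{\mathfrak p}(V(T))=\sum_{j\ge1}P_j(T)$. By strict convexity of $\binom c2$, the $N$-element sets minimizing $P_j$ are exactly those balanced modulo $\mathfrak p^j$.

A single set $T$ attains all these minima. Take $\varpi\in\mathfrak p\setminus\mathfrak p^2$ and representatives $r_0=0,r_1,\dots,r_{q-1}$ of $\mathcal O/\mathfrak p$. For $0\le m\le n$ with base-$q$ expansion $m=\sum m_iq^i$, put $t_m=\sum r_{m_i}\varpi^i$. Then $t_m\equiv t_{m'}\pmod{\mathfrak p^j}$ exactly when $m\equiv m'\pmod{q^j}$, so $T=\{t_0,\dots,t_n\}$ is balanced modulo every $\mathfrak p^j$.

By (a), $\sum_jP_j(S)\le\sum_jP_j(T)$. Hence $S$ attains all the minima too. ∎

**Lemma 2.** *If $K\subset\mathbb C$ is imaginary quadratic, then $\operatorname{diam}S\le B\sqrt N$, where $B$ depends only on $K$.*

*Proof.* Nonzero elements of $\mathcal O=\mathbb Z+\mathbb Z\omega$ have modulus at least $1$. So by Lemma 1(a), $S$ minimizes $|V|$ among $N$-element subsets of $\mathcal O$.

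The function $\rho(z,w)=\log(1+|z-w|/\sqrt N)$ is a metric on $\mathbb C$. For $z\in\mathbb C$ and $s\in S$, put
$$A(z)=\frac1N\sum_{t\in S}\rho(z,t),\qquad L(s)=\frac1N\sum_{t\in S\setminus\{s\}}\log\frac{|s-t|}{\sqrt N}.$$

Suppose the $j$-th nearest point of $S\setminus\{s\}$ to $s$ is at distance $r$. Open discs of radius $1/2$ about points of $\mathcal O$ are disjoint, so $j\le(2r+1)^2\le9r^2$. Therefore
$$A(s)-L(s)=\frac1N\sum_{t\ne s}\log\Big(1+\frac{\sqrt N}{|s-t|}\Big)\le\frac1{\sqrt N}\sum_{j=1}^{n}\frac3{\sqrt j}\le6.\tag{1}$$

The grid $G=\{a+b\omega: a,b\in\mathbb Z\cap[0,\sqrt N]\}$ has more than $N$ points. Its $\rho$-diameter is at most $c=\log(2+|\omega|)$. Comparing $|V(S)|$ with $|V(T)|$ for an $N$-element set $T\subset G$ gives $\sum_sL(s)\le Nc$. So $L(s_0)\le c$ for some $s_0\in S$. Choose $x\in(s_0+G)\setminus S$. By (1),
$$A(x)\le\rho(x,s_0)+A(s_0)\le2c+6.$$

Replacing any $s\in S$ by $x$ cannot decrease $|V|$, so
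$$L(s)\le\frac1N\sum_{t\in S\setminus\{s\}}\log\frac{|x-t|}{\sqrt N}\le A(x).$$
By (1) again, $A(s)\le2c+12$ for every $s\in S$. The triangle inequality now gives $\rho(s,s')\le A(s)+A(s')\le4c+24$ for all $s,s'\in S$. Take $B=e^{4c+24}$. ∎

For Theorem A we need only the case $d=2$ of the next lemma.

**Lemma 3.** *Let $d\ge2$ and $C>0$. There is no sequence of smooth functions $F_N:\mathbb R\to\mathbb R$ such that $F_N(0)=1$, $\sup|F_N^{(m)}|\le C^m$ for all $m\ge1$, and $F_N(k^{1/d})\to0$ for each integer $k\ge1$.*

*Proof.* Fix $m$. Let $Q_N$ be the polynomial of degree less than $m$ that agrees with $F_N$ at $k^{1/d}$ for $k=1,\dots,m$. The nodes are fixed and the values tend to $0$, so $Q_N(0)\to0$. The remainder formula for Lagrange interpolation gives
$$|1-Q_N(0)|\le\frac{\sup|F_N^{(m)}|}{m!}\prod_{k=1}^mk^{1/d}\le\frac{C^m}{\sqrt{m!}}.$$
Hence $\sqrt{m!}\le C^m$, which is false for large $m$. ∎

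**Proof of Theorem A.** Suppose optimal sets $S$ exist for infinitely many $N$, and let $N\to\infty$ through these values. Translate each $S$ so that $0\in S$. With $\operatorname{Tr}s=s+\bar s$, put
$$F_N(u)=\frac1N\sum_{s\in S}\cos\frac{2\pi u\operatorname{Tr}s}{\sqrt N}.$$
Then $F_N(0)=1$, and Lemma 2 gives $|F_N^{(m)}|\le(4\pi B)^m$.

Fix an integer $k\ge1$. By (P), choose odd inert primes $p$ with $\sqrt N/p\to\sqrt k$. Let $c_r$ be the number of points of $S$ in the class $r\in\mathcal O/p\mathcal O$. By Lemma 1(b), the $p^2$ integers $c_r-k$ are either all nonnegative or all nonpositive.

The character $\chi(z)=\exp(2\pi i\operatorname{Tr}(z)/p)$ of $\mathcal O/p\mathcal O$ is nontrivial, since $\operatorname{Tr}1=2$. Thus $\sum_r\chi(r)=0$, and
$$\Big|\sum_{s\in S}\chi(s)\Big|=\Big|\sum_r(c_r-k)\chi(r)\Big|\le\sum_r|c_r-k|=|N-kp^2|=o(N).\tag{2}$$
Taking real parts gives $F_N(\sqrt N/p)\to0$. Since $F_N'$ is uniformly bounded, $F_N(\sqrt k)\to0$. This contradicts Lemma 3. ∎

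## 3. Extension to all number fields

Now let $d=[K:\mathbb Q]\ge2$. Write $z_1,\dots,z_d$ for the images of $z\in K$ under the embeddings $K\to\mathbb C$. Put $\|z\|=\prod|z_i|$, and $\|\mathfrak a\|=|\mathcal O/\mathfrak a|$ for an ideal $\mathfrak a$. Write $\log^+=\max(\log,0)$. Implied constants depend only on $K$, and $N$ is large.

We use Dirichlet's unit theorem, Ramsey's theorem for triangles, and two classical facts about primes.

> **(M)** Mertens' estimate for $K$ (see [R]): $\displaystyle\sum_{\|\mathfrak p^j\|\le x}\frac{\log\|\mathfrak p\|}{\|\mathfrak p^j\|}=\log x+O(1)$.
>
> **(P′)** One can choose prime elements $\varpi=\varpi(x)\in\mathcal O$ such that $\varpi_i/x\to1$ for every $i$ as $x\to\infty$.

Fact (P′) follows from the Hecke–Mitsui prime number theorem [M]. Apply the form stated in [Ka, §1.2] to the convex sets $\{z\in K\otimes\mathbb R:|z_i-x|<\varepsilon x\text{ for all }i\}$, for each fixed $\varepsilon>0$.

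We also need a packing bound. For any $a_i\in\mathbb C$ and $r_i>0$,
$$\#\{z\in\mathcal O:|z_i-a_i|\le r_i\text{ for all }i\}\ll1+r_1\cdots r_d.\tag{3}$$
To prove it, keep only the condition with the smaller radius in each conjugate pair. We may then assume that conjugate embeddings have equal radii. Put $\theta=\min(1,(\prod r_i)^{-1/d})$, and cut the region in $K\otimes\mathbb R$ into $O(\theta^{-d})$ cells, each of diameter less than $\theta r_i$ in the $i$-th embedding for every $i$. Two points of $\mathcal O$ in one cell have a difference of norm less than $1$, so they coincide.

The following replaces Lemma 2. It is essentially Theorem 3.1 of [FS], the step for which that paper uses linear forms in logarithms.

**Proposition 4.** *Let $D_i=\max_{s,t\in S}|s_i-t_i|$ and $W=D_1\cdots D_d$. Then $W\ll N$.*

*Proof.* Put $H=2+\log^+(W/N)$. We show that $W\le NH^{O(1)}$. This gives $H\le2+O(\log H)$, hence $H=O(1)$, as required. Since $H\ge2$, constant factors can be absorbed into $H^{O(1)}$.

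*Step 1: few differences have large norm.* Fix $s\in S$. By Lemma 1(b), at most $\lfloor n/\|\mathfrak p^j\|\rfloor$ other points of $S$ are congruent to $s$ modulo $\mathfrak p^j$. So (M) gives
$$\sum_{t\ne s}\log\frac{\|s-t\|}N\le O(N).\tag{4}$$

To control the negative terms, let $\nu(u)$, for $u\ge0$, count the $t\in S\setminus\{s\}$ with $\|s-t\|\le Ne^{-u}$. If $Ne^{-u}<1$, then $\nu(u)=0$. Otherwise, let $h$ be the least nonnegative integer with $2^{-h}W\le Ne^{-u}$. Then $h\ll H+u$.

For each $t$ counted by $\nu(u)$, the nonnegative integers $\lceil\log_2(D_i/|s_i-t_i|)\rceil$ have sum at least $h$. Decreasing them, we find integers $h_i\ge0$ with
$$\sum_i h_i=h,\qquad |s_i-t_i|\le2^{1-h_i}D_i\quad\text{for all }i.$$
There are at most $(h+1)^d$ such vectors $(h_i)$. By (3), each accounts for $O(Ne^{-u})$ points. Thus $\nu(u)\ll Ne^{-u}(H+u)^d\ll NH^de^{-u/2}$, and
$$\sum_{t\ne s}\log^+\frac N{\|s-t\|}=\int_0^\infty\nu(u)\,du\ll N\int_0^\infty\min(1,H^de^{-u/2})\,du\ll N\log H.$$
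Adding (4) gives $\sum_{t\ne s}\log^+(\|s-t\|/N)\ll N\log H$. Consequently:

> $(*)$ For every $s\in S$, any subset of $S$ with $\gg N$ elements contains a point $t\ne s$ with $\|s-t\|\le NH^{O(1)}$.

*Step 2: a small box contains many points.* This is a variant of the box selection principle of Bárány and Lehel [BL]. Say that $t$ lies *between* $a$ and $b$ if it lies weakly between them in each of the $2d$ real coordinates $\operatorname{Re}z_i$, $\operatorname{Im}z_i$. In that case $|t_i-a_i|\le|b_i-a_i|$ for all $i$.

Order $S$ arbitrarily. Colour each pair $a<b$ by the set of coordinates in which $b-a$ is nonnegative. In a monochromatic triple $a<t<b$, the point $t$ lies between $a$ and $b$. By Ramsey's theorem, there is $M=M(d)$ such that every $M$ points contain such a triple. Double counting gives at least $\binom N3/\binom M3\gg N^3$ such triples.

Hence for some $a\in S$ there are $\gg N$ points $b$, each with $\gg N$ points of $S$ between $a$ and $b$. By $(*)$, one such $b\ne a$ satisfies
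$$X:=\|a-b\|\le NH^{O(1)}.$$
Put $r_i=|a_i-b_i|$, and let $E$ be the set of points of $S$ between $a$ and $b$. By (3), $N\ll|E|\ll X$.

*Step 3: every point is near that box.* Fix $s\in S$, and put $\delta=\eta N/X$ for a small constant $\eta=\eta(K)>0$. Then $\delta\ge H^{-O(1)}$. By (3), the number of $t\in E$ with $|s_i-t_i|\le\delta r_i$ for some $i$ is $O(1+\delta X)$. This is at most $|E|/2$ when $\eta$ is small and $N$ is large.

By $(*)$, one of the remaining points $t\in E$ has $\|s-t\|\le NH^{O(1)}$. The $d$ ratios $|s_i-t_i|/r_i$ all exceed $\delta$, and their product is $\|s-t\|/X\le H^{O(1)}$. So each ratio is at most $H^{O(1)}$, and $|s_i-a_i|\le H^{O(1)}r_i$.

This holds for every $s\in S$. Therefore $W\le XH^{O(1)}\le NH^{O(1)}$. ∎

**Proof of Theorem B.** Suppose optimal sets exist for infinitely many $N$. The vector $(\log(D_i/W^{1/d}))_i$ has sum zero and equal entries at conjugate embeddings. By the unit theorem, it lies within $O(1)$ of $(\log|\epsilon_i|)_i$ for some unit $\epsilon$. Divide $S$ by $\epsilon$ and translate so that $0\in S$. Proposition 4 now gives $|s_i|\ll N^{1/d}$ for all $s\in S$ and all $i$. Hence
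$$F_N(u)=\frac1N\sum_{s\in S}\cos\frac{2\pi u\operatorname{Tr}s}{N^{1/d}}$$
satisfies $F_N(0)=1$ and $|F_N^{(m)}|\le C^m$ for some $C=C(K)$.

Fix $k\ge1$, put $x=(N/k)^{1/d}$, and take $\varpi$ from (P′). The character $\chi(z)=\exp(2\pi\sqrt{-1}\operatorname{Tr}(z/\varpi))$ of $\mathcal O/\varpi\mathcal O$ is nontrivial for large $N$, because $\operatorname{Tr}(1/\varpi)\sim d/x$ lies in $(0,1)$. Exactly as in (2),
$$\Big|\sum_{s\in S}\chi(s)\Big|\le\big|N-k\|\varpi\|\big|=o(N).$$
Moreover,
$$\operatorname{Tr}(s/\varpi)-\frac{\operatorname{Tr}s}{x}=\sum_i\frac{s_i}{x}\Big(\frac x{\varpi_i}-1\Big)\to0$$
uniformly for $s\in S$. So $F_N(k^{1/d})\to0$, contradicting Lemma 3. ∎
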